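\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}

\newcommand{\Prf}{\noindent\textbf{Proof.\ }}
\newcommand{\bx}{\strut\hfill$\blacksquare$\medbreak}
\newcommand{\wot}{\textsc{wot}}
\renewcommand{\H}{{\mathcal{H}}}
\newcommand{\M}{{\mathcal{M}}}
\newcommand{\fA}{{\mathfrak{A}}}
\newcommand{\fL}{{\mathfrak{L}}}
\newcommand{\flgee}{\fL_G}
\newcommand{\fngee}{\mathbb{F}^+\!(G)}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[Classifying Free Semigroupoid Algebras]
{Classifying Free Semigroupoid Algebras by Counting Generators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{{\it key words and phrases.} Directed graph, Fock space, free
semigroupoid algebra, unitary equivalence, generating set.}

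\begin{abstract}
Kribs and Power proved that two countable directed graphs are
isomorphic exactly when their free semigroupoid algebras are unitarily
equivalent. We give a one-page proof from the definitions. The
vertices are the minimal projections of the algebra, and the edges
between two vertices count the generators needed in the corresponding
corner. With one further lemma, the same count gives the theorems of
Katsoulis and Kribs on bicontinuous isomorphisms.
\end{abstract}
\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}\label{S:intro}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We give an elementary proof of the classification theorem for the
{\it free semigroupoid algebras} $\flgee$ of Kribs and Power
\cite{KP}. These are the weak operator topology (\wot) closed algebras
generated by the left regular representations of countable directed
graphs $G$. Graphs with one vertex give $H^\infty$ and the
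noncommutative analytic Toeplitz algebras $\fL_n$. The main theorem of
\cite{KP} says that the unitary equivalence class of $\flgee$
determines $G$.

The difficulty is that a unitary equivalence may move the vacuum
vectors, and so need not respect the ideal generated by the edges.
Kribs and Power move these vectors back. To do so they determine the
commutant of $\flgee$ and the eigenvectors of $\flgee^*$, prove a
Beurling theorem, and construct unitarily implemented automorphisms,
extending work of Davidson and Pitts \cite{DP} on $\fL_n$.

Solel \cite{Solel} and Katsoulis and Kribs \cite{KK} found proofs
which avoid automorphisms and apply to wider classes of isomorphisms.
Both identify the weak-$*$ continuous characters with a union of
balls, using results on $\fL_n$ from \cite{DP}, and read off the number
of loop edges from the topological dimension of each ball. The
remaining edges are found from two-dimensional representations. Solel
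shows that certain spaces of these are again balls, while Katsoulis
and Kribs count the generators of the radical of an associated
quotient algebra. For the norm closed algebras of row-finite graphs
there is also a route through K-theory \cite{DEG}.

Our proof of the Kribs--Power theorem uses none of this structure. We
leave the vacuum vectors where they are and subtract the constant
terms from the generators. The new operators need not be partial
isometries, but they still generate the algebra, and nothing more is
required to count them.

This device is familiar in algebra. Bell and Zhang \cite{BZ}, for
connected graded algebras, and Gaddis \cite{Gaddis}, for graded path
algebras of finite graphs, translate generators by scalars in order to
bound the dimension of $J/J^2$ for suitable ideals $J$, and then argue
by symmetry. The closest step in the operator algebra literature is in
\cite[Section~2]{KK}, where first order Fourier coefficients bound the
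number of generators of the radical mentioned above. What we add is
the observation that such a count can be made in $\flgee$ itself, with
a single vector functional. It then treats loop edges and other edges
alike, passes to the \wot-closure, and needs no finiteness assumption
on $G$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Main Results}\label{S:main}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In Section~\ref{S:freesem} we recall the definition of $\flgee$ and
note that its elements have lower triangular matrices. In
Section~\ref{S:classification} we draw two consequences. The minimal
projections of $\flgee$ are the vertex projections $P_x$. Also, a
family of operators from the corners $P_y\flgee P_x$ which, along with
the vertex projections, generates $\flgee$ must have at least as many
members in each corner as there are edges from $x$ to $y$. The
classification theorem follows at once. These two sections contain the
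whole proof and quote no earlier result.

Section~\ref{S:bicontinuous} is a supplement. There we adapt the count
to isomorphisms which need not preserve projections, and so recover
the stronger classification theorems of \cite{KK} for bicontinuous
isomorphisms.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Free Semigroupoid Algebras}\label{S:freesem}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Throughout, $G$ is a countable directed graph with vertices $V(G)$,
edges $E(G)$, and source and range maps $s$ and $r$. Loop edges,
multiple edges, sinks, sources and vertices of infinite degree are all
allowed. We write $e=yex$ when $s(e)=x$ and $r(e)=y$, and we let
$a_{yx}\in\{0,1,\ldots,\infty\}$ be the number of such edges. Objects
belonging to a second graph $G'$ carry a prime.

Let $\fngee$ be the set of finite paths in $G$, and let $|w|$ be the
length of a path $w$. The vertices are the paths of length zero. The
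Fock space $\H_G=\ell^2(\fngee)$ has standard basis $\{\xi_w\}$, and
each path $u$ acts on it by
\[
L_u\xi_w=\begin{cases}\xi_{uw}&\text{if } s(u)=r(w),\\
0&\text{otherwise.}\end{cases}
\]
The operators $P_x=L_x$, $x\in V(G)$, are non-zero, pairwise orthogonal
projections with sum $I$, and $L_u=P_{r(u)}L_uP_{s(u)}$.

\begin{defn}
The {\it free semigroupoid algebra} $\flgee$ is the \wot-closed linear
span of $\{L_u:u\in\fngee\}$. A subset of $\flgee$ {\it generates}
$\flgee$ if the finite products of its members span a \wot-dense
subspace.
\end{defn}

Thus the $P_x$ and the $L_e$, $e\in E(G)$, generate $\flgee$. For
$x\in V(G)$ and $k\geq0$ put
\[
\varphi_x(A)=(A\xi_x,\xi_x)\qquad\text{and}\qquad
\M_k=\overline{\spn}\{\xi_w:|w|\geq k\}.
\]

\begin{lem}\label{triangular}
Let $A\in\flgee$. Then
\begin{equation}\label{entries}
(A\xi_w,\xi_v)=\delta_{v,w}\,\varphi_{r(w)}(A)
\qquad\text{whenever } |v|\leq|w|.
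\end{equation}
Hence $A\M_k\subseteq\M_k$ for all $k$. If $\varphi_x(A)=0$ for every
vertex $x$, then $A\M_k\subseteq\M_{k+1}$ for all $k$.
\end{lem}

\Prf
Both sides of (\ref{entries}) are linear and \wot-continuous in $A$, so
we may take $A=L_u$. If $|u|\geq1$, both sides vanish. If $u$ is a
vertex, both equal $1$ when $v=w$ and $r(w)=u$, and both vanish
otherwise. The inclusions follow since (\ref{entries}) says that
$A\xi_w\in\varphi_{r(w)}(A)\xi_w+\M_{|w|+1}$.
\bx

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Classification and Generators}\label{S:classification}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section we prove the theorem of Kribs and Power
\cite[Theorem~9.1]{KP}.

\begin{thm}\label{classification}
For any two countable directed graphs $G$ and $G'$, the conditions
below are equivalent.
\begin{itemize}
\item[$(i)$] There is a graph isomorphism of $G'$ onto $G$.
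\item[$(ii)$] There is a unitary $U:\H_{G'}\to\H_G$ with
$U\fL_{G'}U^*=\flgee$.
\end{itemize}
\end{thm}

We first recover the vertices. The same fact serves this purpose in
\cite{KP} and \cite{Solel}.

\begin{lem}\label{vertices}
The minimal non-zero self-adjoint projections in $\flgee$ are the
$P_x$, $x\in V(G)$.
\end{lem}

\Prf
Let $P\in\flgee$ be a self-adjoint projection. By (\ref{entries}) and
self-adjointness, $(P\xi_w,\xi_v)=0$ for all $v\neq w$. So
$P\xi_w=\varphi_{r(w)}(P)\xi_w$ for all $w$, that is,
$P=\sum_x\varphi_x(P)P_x$. Each coefficient is $0$ or $1$, so $P$ is a
sum of vertex projections.
\bx

Next we count the edges.

\begin{lem}\label{edges}
Let $G'$ be a countable directed graph with $V(G')=V(G)$. Suppose that
$\flgee$ is generated by its vertex projections together with
operators
\[
T_f=P_{r(f)}T_fP_{s(f)},\qquad f\in E(G').
\]
Then $a_{yx}\leq a'_{yx}$ for all vertices $x$ and $y$.
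\end{lem}

\Prf
We have $\varphi_z(T_f)=0$ unless $f$ is a loop edge at $z$. For each
loop edge $f=zfz$, replace $T_f$ by $T_f-\varphi_z(T_f)P_z$. This
preserves the hypotheses, and now $\varphi_z(T_f)=0$ for all $z$ and
$f$. By Lemma~\ref{triangular}, every product of two or more of the
$T_f$ has range in $\M_2$.

Suppose that $a'_{yx}<a_{yx}$. Then $a'_{yx}$ is finite, and there is
a non-zero vector
\[
\eta\in\spn\{\xi_e: e=yex\in E(G)\}
\]
orthogonal to the $a'_{yx}$ vectors $T_f\xi_x$ with $f=yfx$. The
\wot-continuous functional $\psi(A)=(A\xi_x,\eta)$ vanishes on
\begin{itemize}
\item[$(a)$] each $P_z$, since $\eta\perp\xi_x$;
\item[$(b)$] each $T_f$, by the choice of $\eta$ if $f=yfx$, and
otherwise because $\psi(T_f)=\psi(P_yT_fP_x)$ and $P_yT_fP_x=0$;
\item[$(c)$] each product of two or more $T_f$, since $\eta\perp\M_2$.
\end{itemize}
Multiplying $T_f$ on either side by a vertex projection gives $T_f$ or
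$0$, so the operators in $(a)$--$(c)$ span a \wot-dense subspace of
$\flgee$. Hence $\psi$ vanishes on $\flgee$. But then
$(\xi_e,\eta)=\psi(L_e)=0$ for every $e=yex$ in $E(G)$, and so
$\eta=0$, a contradiction.
\bx

{\noindent}{\it Proof of Theorem~\ref{classification}.}
A graph isomorphism gives a bijection of paths, and hence a unitary
which carries $\{L'_u\}$ onto $\{L_u\}$. So $(i)$ implies $(ii)$.

Let $U$ be as in $(ii)$. Conjugation by $U$ matches the minimal
projections of the two algebras. By Lemma~\ref{vertices} we may
therefore identify $V(G')$ with $V(G)$ so that $UP'_xU^*=P_x$ for all
$x$. Lemma~\ref{edges}, applied to $T_f=UL'_fU^*$, gives
$a_{yx}\leq a'_{yx}$. Applied to the operators $U^*L_eU$ in
$\fL_{G'}$, it gives $a'_{yx}\leq a_{yx}$. Thus for all $x$ and $y$ the
two countable graphs have equally many edges from $x$ to $y$, and
$(i)$ holds.
\bx

The simplest case shows the effect of subtracting constant terms.

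\begin{eg}
Let $G$ consist of one vertex and one loop edge, so that $\flgee$ is
$H^\infty$ acting on $H^2$. Fix $0<|\lambda|<1$ and put
$b(z)=(z-\lambda)/(1-\overline{\lambda}z)$. The unitary
$Uh=\sqrt{b'}\,(h\circ b)$ implements an automorphism of $H^\infty$
taking $z$ to $b$. It moves the vacuum vector and does not preserve the
ideal $zH^\infty$. The proof of Lemma~\ref{edges} replaces $b$ by
\[
b(z)-b(0)=\frac{(1-|\lambda|^2)\,z}{1-\overline{\lambda}z}.
\]
This function is not inner, but it lies in $zH^\infty$, and together
with $1$ it still generates $H^\infty$.
\end{eg}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Bicontinuous Isomorphisms}\label{S:bicontinuous}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $\tau$ be either the norm topology or the weak-$*$ topology, and
let $\fA_G\subseteq\flgee$ be the $\tau$-closed span of the $L_u$. In
the first case $\fA_G$ is the tensor algebra of $G$. In the second it
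is $\flgee$ itself, by the Ces\`aro approximation of
\cite[Remark~4.3]{KP}, although the proof below does not use this. The
next theorem is due to Katsoulis and Kribs \cite{KK}; see \cite{Solel}
for isometric isomorphisms.

\begin{thm}\label{bicontinuous}
If there is an algebra isomorphism $\theta:\fA_{G'}\to\fA_G$ which is
a homeomorphism for $\tau$, then $G'$ is isomorphic to $G$.
\end{thm}

Such a map need not preserve self-adjoint projections, so we need a
substitute for Lemma~\ref{vertices}. By a {\it character} we mean a
non-zero multiplicative linear functional. Lemma~\ref{triangular} shows
that each $\varphi_x$ is a character of $\fA_G$. As in \cite{KK}, the
vertices are located by a connectedness argument, but a circle of
characters is enough.

\begin{lem}\label{idempotents}
For each $\tau$-continuous character $\chi$ of $\fA_G$ there is a
vertex $x$ such that $\chi(J)=\varphi_x(J)$ for every idempotent
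$J\in\fA_G$.
\end{lem}

\Prf
Since $\chi\neq0$ and $L_u=P_{r(u)}L_u$, there is a vertex $x$ with
$\chi(P_x)=1$. Then $\chi(P_z)=0$ for $z\neq x$. Define unitaries by
$W_t\xi_w=e^{it|w|}\xi_w$. We have $W_tL_uW_t^*=e^{it|u|}L_u$, so
conjugation by $W_t$ is an automorphism of $\fA_G$, and
$\chi_t(A)=\chi(W_tAW_t^*)$ is a character.

For each $A\in\fA_G$ the function $t\mapsto\chi_t(A)$ is continuous,
and
\[
m(A)=\frac1{2\pi}\int_0^{2\pi}\chi_t(A)\,dt
\]
is $\tau$-continuous in $A$. For the norm topology, both claims follow
from $\|\chi_t\|=\|\chi\|$ and the density of $\spn\{L_u\}$. For the
weak-$*$ topology, write $\chi(A)=\tr(KA)$ with $K$ of trace class.
Then $t\mapsto W_t^*KW_t$ is continuous in trace norm, and its mean is
a trace class operator representing $m$.

The functionals $m$ and $\varphi_x$ agree on every $L_u$, so they are
equal. If $J$ is idempotent, the continuous function
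$t\mapsto\chi_t(J)$ takes values in $\{0,1\}$ and is therefore
constant. Thus $\chi(J)=m(J)=\varphi_x(J)$.
\bx

{\noindent}{\it Proof of Theorem~\ref{bicontinuous}.}
Apply Lemma~\ref{idempotents} to the characters $\varphi_x\circ\theta$
and $\varphi'_z\circ\theta^{-1}$. We obtain maps $\sigma:V(G)\to V(G')$
and $\rho:V(G')\to V(G)$ such that, on idempotents,
\[
\varphi_x\circ\theta=\varphi'_{\sigma(x)}\qquad\text{and}\qquad
\varphi'_z\circ\theta^{-1}=\varphi_{\rho(z)}.
\]
Then
$\varphi_{\rho\sigma(x)}(P_x)=\varphi'_{\sigma(x)}(\theta^{-1}(P_x))
=\varphi_x(P_x)=1$, so $\rho\sigma(x)=x$. Likewise $\sigma\rho(z)=z$.
We use these mutually inverse maps to identify the vertex sets. By
symmetry it is enough to show that $a_{yx}\leq a'_{yx}$.

The idempotents $J_x=\theta(P'_x)$ satisfy $J_xJ_z=0$ for $x\neq z$,
and $\varphi_z(J_x)=\delta_{z,x}$. For $f\in E(G')$ let
$T_f=\theta(L'_f)$, so that $T_f=J_{r(f)}T_fJ_{s(f)}$. As $\varphi_z$
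is multiplicative, $\varphi_z(T_f)=0$ unless $f=zfz$. In that case we
replace $T_f$ by $T_f-\varphi_z(T_f)J_z$. Now products of two or more
$T_f$ have range in $\M_2$. Moreover, the $J_z$ and the products of one
or more $T_f$ span $\theta(\spn\{L'_u\})$, which is $\tau$-dense in
$\fA_G$.

Suppose that $a'_{yx}<a_{yx}$. Choose $\eta\neq0$ as in
Lemma~\ref{edges}, and put
\[
\psi(A)=(J_yAJ_x\xi_x,\eta).
\]
This functional vanishes on each $T_f$, since $J_yT_fJ_x$ is $T_f$ when
$f=yfx$ and is $0$ otherwise. It vanishes on longer products because
$J_y\M_2\subseteq\M_2$. It clearly vanishes on $J_z$ unless $x=y=z$. In
that case write $J_x=P_x+N$. By Lemma~\ref{triangular},
$N\M_k\subseteq\M_{k+1}$ for all $k$. Compressing $J_x^2=J_x$ by $P_x$
gives $P_xNP_x=-P_xN^2P_x$, whence
\[
\psi(J_x)=(N\xi_x,\eta)=-(N^2\xi_x,\eta)=0.
\]
So $\psi$ vanishes on $\fA_G$.

Finally, let $e=yex$ be an edge of $G$. Lemma~\ref{triangular} gives
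$J_x\xi_x\in\xi_x+\M_1$, and then $J_yL_eJ_x\xi_x\in\xi_e+\M_2$. Hence
$(\xi_e,\eta)=\psi(L_e)=0$ for every such $e$, which contradicts
$\eta\neq0$.
\bx

\begin{thebibliography}{9}

\bibitem{BZ} J. Bell and J.J. Zhang,
{\it An isomorphism lemma for graded rings},
Proc. Amer. Math. Soc. {\bf 145} (2017); arXiv:1509.08812.

\bibitem{DP} K.R. Davidson and D.R. Pitts,
{\it The algebraic structure of non-commutative analytic Toeplitz
algebras}, Math. Ann. {\bf 311} (1998), 275--303.

\bibitem{DEG} A. Dor-On, S. Eilers and S. Geffen,
{\it Classification of irreversible and reversible Pimsner operator
algebras}, Compos. Math. {\bf 156} (2020); arXiv:1907.01366.

\bibitem{Gaddis} J. Gaddis,
{\it Isomorphisms of graded path algebras},
Proc. Amer. Math. Soc. {\bf 149} (2021); arXiv:1712.01650.

\bibitem{KK} E. Katsoulis and D.W. Kribs,
{\it Isomorphisms of algebras associated with directed graphs},
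Math. Ann. {\bf 330} (2004), 709--728; arXiv:math/0309363.

\bibitem{KP} D.W. Kribs and S.C. Power,
{\it Free semigroupoid algebras},
J. Ramanujan Math. Soc. {\bf 19} (2004); arXiv:math/0309394.

\bibitem{Solel} B. Solel,
{\it You can see the arrows in a quiver operator algebra},
J. Aust. Math. Soc. {\bf 77} (2004), 111--122; arXiv:math/0309420.

\end{thebibliography}

\end{document}
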